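\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\lm}{\operatorname{lm}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Logarithmic differences and logarithmic derivatives]
{On the exact remainder in the relation between logarithmic differences and logarithmic derivatives of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30D30, 30D35; Secondary 30D20, 39A45}
\keywords{Difference operators, Poisson--Jensen formula, Cauchy transform, exceptional sets, Wiman--Valiron theory}

\begin{abstract}
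Chiang and Feng estimated the remainder $\log\big(f(z+\eta)/f(z)\big)-\eta f'(z)/f(z)$ by $O(r^{\beta+\varepsilon})$ for meromorphic functions of finite order $\sigma$, outside a set of radii of finite logarithmic measure. We remove the restriction on the order and replace $r^{\beta+\varepsilon}$ by exact bounds, governed by necessary and sufficient convergence conditions. For instance, every meromorphic function has remainder $O\big(T(\log T)^{5/2+\varepsilon}/r\big)$ outside such a set, where $T=T(r+|\eta|,f)$, and this is false for $\varepsilon=0$. We also find the exact remainder for exceptional sets of each dimension $d\in[1,2]$. For $d=2$ it is $O(r^{\sigma-2+\varepsilon})$, which gains up to a full power of $r$. The same gain holds at the maximum modulus points of entire functions, and gives a difference Wiman--Valiron estimate for every finite order.
\end{abstract}

\maketitle

\section{Introduction}

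Throughout, $\eta$ is a non-zero complex constant, $\Delta f(z)=f(z+\eta)-f(z)$, $r=|z|$, and $D(a,t)$ is the open disk with centre $a$ and radius $t$. The logarithmic measure of $E\subset[1,\infty)$ is $\int_E dr/r$. We use the standard notation of Nevanlinna theory. The zeros and poles of a non-constant meromorphic function $f$ are listed together as $z_1,z_2,\dots$, with multiplicities and in order of non-decreasing modulus, and $n(t)$ is their number in $|z|\le t$. We write $\lambda$ for their exponent of convergence and $\sigma$ for the order of $f$. The letters $c$ and $C$ denote positive constants that may change from line to line. Our subject is the \textit{remainder}
\begin{equation}\label{E:def}
 \RR_f(z)=\min_{k\in\mathbf Z}\Big|2\pi ik+\log\frac{f(z+\eta)}{f(z)}-\eta\frac{f'(z)}{f(z)}\Big|,
\end{equation}
which is taken to be $+\infty$ if $z$ or $z+\eta$ is a zero or a pole. Note that
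\begin{equation}\label{E:subadd}
 \RR_{fg}\le\RR_f+\RR_g,\qquad \RR_{1/f}=\RR_f .
\end{equation}

Estimates for $f(z+\eta)/f(z)$, due to Halburd and Korhonen \cite{HK} and to Chiang and Feng \cite{CF1}, are basic to the approach to integrable difference equations proposed in \cite{AHH}. Their pointwise versions are modelled on Gundersen's bound \cite{Gu}
\begin{equation}\label{E:Gund}
 |f'(z)/f(z)|\le r^{\sigma-1+\varepsilon}.
\end{equation}
In \cite[Theorem 2.1]{CF2}, Chiang and Feng linked the two quantities. They proved that if $\sigma<\infty$, then
\begin{equation}\label{E:CF}
 \RR_f(z)=O(r^{\beta+\varepsilon}),\qquad
 \beta=\begin{cases}\max\{\sigma-2,\,2\lambda-2\},&\lambda<1,\\ \max\{\sigma-2,\,\lambda-1\},&\lambda\ge1,\end{cases}
\end{equation}
outside a set of $r$ of finite logarithmic measure, and they showed that $\beta$ cannot be lowered when $\lambda<1$.

This leaves three questions. What is the true size of the remainder, particularly when $\lambda\ge1$? What holds for functions of infinite order? And is there a useful relation when $\lambda=\sigma\ge1$, where the bound \eqref{E:CF} for the remainder is no smaller than the bound \eqref{E:Gund} for the main term?
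\medskip

Our first main result (Theorems \ref{T:main} and \ref{T:converse}) gives the true size. Here is a special case. Let $\sigma>0$, and let $\phi\ge2$ be a slowly increasing function. Then the estimate
\begin{equation}\label{E:three}
 \RR_f(z)=\begin{cases}
 O\big(r^{2\sigma-2}\phi(r)^2\big),&\sigma<1,\\
 O\big(\phi(r)\sqrt{\log\phi(r)}\big),&\sigma=1,\\
 O\big(r^{\sigma-1}\phi(r)\sqrt{\log r}\big),&\sigma>1,
 \end{cases}
\end{equation}
holds outside a set of finite logarithmic measure for every $f$ with $T(r,f)=O(r^\sigma)$ \textit{if and only if} $\int^\infty dr/(r\phi(r))<\infty$.

In particular, the third question has a negative answer as long as the estimate is required on whole circles. The same two theorems, however, treat exceptional sets of every dimension $d\in[1,2]$. When $\lambda=\sigma>0$, each $d>1$ saves a power of $r$. For $d=2$ we obtain
\begin{equation}\label{E:area}
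 \RR_f(z)=O(r^{\sigma-2+\varepsilon})\quad\text{outside a set $X$ with}\quad\iint_{X\cap\{|z|>1\}}\frac{dx\,dy}{|z|^2}<\infty ,
\end{equation}
whatever the value of $\lambda$.
\medskip

Our second main result (Theorem \ref{T:universal}) is the exact estimate, for all meromorphic functions, in terms of $T=T(r+|\eta|,f)$. It implies that
\begin{equation}\label{E:fivehalves}
 \RR_f(z)=O\big(T(\log T)^{5/2+\varepsilon}/r\big)
\end{equation}
outside a set of finite logarithmic measure, and that $\varepsilon$ cannot be dropped. Finally, for entire functions of any finite order, we obtain the exponent $\sigma-2$ of \eqref{E:area} at the points of maximum modulus (Theorem \ref{T:WV}).
\medskip

Bergweiler and Langley \cite{BL} compared differences with derivatives for $\sigma<1$. Under the same restriction, Chiang and Feng \cite{CF3} later obtained higher order expansions and a sharper Wiman--Valiron estimate. Zheng and Korhonen \cite{ZK} extended the range of the proximity function estimate for $f(z+\eta)/f(z)$. Ding, Heittokangas and Wen \cite{DHW} refined the exceptional sets in the separate pointwise bounds for $f'/f$ and $f(z+\eta)/f(z)$. We know of no earlier improvement of \eqref{E:CF} itself.

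Several ideas below are borrowed. The Poisson--Jensen formula is used as in \cite{CF2}. The square roots of logarithms come from the theorem of Anderson and Eiderman \cite{AE} on logarithmic derivatives of polynomials (see also \cite{ENV}), which we apply locally, at the scale $|\eta|$. The use of a planar Cantor set with a large projection in the lower bounds is also theirs. Exceptional sets of dimension between $1$ and $2$ were used for logarithmic derivatives by Gol'dberg and Korenkov \cite{GK}. Convergence tests for error terms are familiar from Hinkkanen's work \cite{Hi} on the second fundamental theorem.
\medskip

The first main result is stated in \S\ref{S:results}, and its two halves are proved in \S\ref{S:upper} and \S\ref{S:lower}. The second main result occupies \S\ref{S:universal}. Wiman--Valiron type estimates and difference quotients are treated in \S\ref{S:WV}, and \S\ref{S:remarks} contains some closing comments.

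\section{Sharp Logarithmic Difference Results}\label{S:results}

Let $1\le d\le2$. The Hausdorff content $\HH^d(X)$ of $X\subset\mathbf C$ is the infimum of $\sum t_j^d$ over all countable coverings of $X$ by disks of radii $t_j$. Put
\[
 A_k=\{z:2^k\le|z|<2^{k+1}\},\qquad \lm_d(X)=\sum_{k\ge0}2^{-kd}\,\HH^d(X\cap A_k).
\]
We call $X$ \textit{$d$-small} if $\lm_d(X)<\infty$. The set function $\lm_d$ is countably subadditive, and bounded sets are $d$-small. The radii $r\ge1$ of the circles that meet a $1$-small set lie in a set of finite logarithmic measure. The measurable $2$-small sets are the sets $X$ in \eqref{E:area}.

For $q>0$ define
\begin{equation}\label{E:Phi}
 \Phi_d(q)=\begin{cases}q^{2/d},&q\le1,\\ q\sqrt{1+\log q},&q>1,\ d=1,\\ q,&q>1,\ 1<d\le2.\end{cases}
\end{equation}
We shall often use the elementary inequalities
\begin{equation}\label{E:Phi-prop}
 L\Phi_d(q)\le\Phi_d(Lq)\le L^2\Phi_d(q),\qquad \frac{x}{r^2}\le\Phi_d\Big(\frac{x}{r^d}\Big)\qquad(L,x,r\ge1).
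\end{equation}

\begin{theorem}\label{T:main}
Let $f$ be a non-constant meromorphic function of finite or infinite order, and let $1\le d\le2$ and $\alpha>1$. Let $\psi:[0,\infty)\to[1,\infty)$ be non-decreasing, with
\begin{equation}\label{E:series}
 \sum_j\frac1{\psi(|z_j|)}<\infty .
\end{equation}
Then
\begin{equation}\label{E:main}
 \RR_f(z)=O\bigg(\frac{T(\alpha r,f)}{r^2}+\Phi_d\Big(\frac{\psi(\alpha r)}{r^d}\Big)\bigg)
\end{equation}
outside a $d$-small set. In particular, for $d=1$ the estimate holds outside a set of $r$ of finite logarithmic measure.
\end{theorem}

\begin{remark}
If $\sigma<\infty$, we may take $\psi(r)=\max\{1,r\}^{\lambda+\varepsilon/4}$. This gives
\begin{equation}\label{E:beta-d}
 \RR_f(z)=O(r^{\beta_d+\varepsilon}),\qquad
 \beta_d=\begin{cases}\max\{\sigma-2,\,2\lambda/d-2\},&\lambda<d,\\ \max\{\sigma-2,\,\lambda-d\},&\lambda\ge d.\end{cases}
\end{equation}
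The case $d=1$ is \eqref{E:CF}, and the case $d=2$ is \eqref{E:area}.
\end{remark}

The next theorem shows that the condition \eqref{E:series} is exact.

\begin{theorem}\label{T:converse}
Let $1\le d\le2$. Let $\psi:[0,\infty)\to[1,\infty)$ be non-decreasing and unbounded, with $\psi(2r)=O(\psi(r))$. Suppose that $0<r_1\le r_2\le\cdots\to\infty$ and $\sum1/\psi(r_j)=\infty$. Then there is an entire function $f$ with
\begin{equation}\label{E:growth}
 n(r)\le\#\{j:r_j\le r\},\qquad T(r,f)=O\Big(\int_1^r\frac{\psi(t)}t\,dt\Big),
\end{equation}
for which the estimate $\RR_f(z)=O\big(\Phi_d(\psi(r)/r^d)\big)$ does not hold outside any $d$-small set. If $d=1$, it does not hold outside any set of $r$ of finite logarithmic measure either.
\end{theorem}

\begin{remark}
For this $f$, the second term of \eqref{E:main} absorbs the first if $\psi(r)r^{-\delta}$ is eventually non-decreasing for some $\delta>0$. For $d=1$ it is enough that $\psi(r)\ge\log r$. In these cases \eqref{E:main} itself fails. The first term of \eqref{E:main} is also needed, as is shown by $\exp\big((z/\eta)^k\big)$, $k\ge2$.
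\end{remark}

\begin{corollary}\label{C:type}
Let $\sigma>0$ and $1\le d\le2$. Let $\phi:[0,\infty)\to[2,\infty)$ be non-decreasing, with $\phi(2r)=O(\phi(r))$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\int_1^\infty dr/(r\phi(r))<\infty$.
\item[(ii)] Every non-constant meromorphic $f$ with $T(r,f)=O(r^\sigma)$ satisfies
\[
 \RR_f(z)=O\big(\Phi_d(r^{\sigma-d}\phi(r))\big)
\]
outside a $d$-small set.
\end{enumerate}
For $d=1$ the equivalence also holds with a set of $r$ of finite logarithmic measure as the exceptional set.
\end{corollary}

When $d=1$ and $\log\phi(r)=o(\log r)$, this is the statement \eqref{E:three}.

\section{Proof of Theorem \ref{T:main}}\label{S:upper}

Replacing $f(z)$ by $f(\eta z)$ changes the step from $\eta$ to $1$. It rescales the radii, changes the characteristic further by at most a constant, and preserves our classes of exceptional sets. We therefore take $\eta=1$ in all the proofs of estimates for $\RR_f$.

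\subsection{Preliminary results}

We quote two results. The first is the theorem of Anderson and Eiderman.

\begin{lemma}[\cite{AE}; see also {\cite[Theorem 4.1 and Example 4.2]{ENV}}]\label{L:AE}
There is an absolute constant $C$ such that, for any points $a_1,\dots,a_N\in\mathbf C$, not necessarily distinct, and any $P>0$,
\[
 \HH^1\Big\{z:\Big|\sum_{j=1}^N\frac1{z-a_j}\Big|>P\Big\}\le\frac{CN\sqrt{1+\log N}}{P}.
\]
\end{lemma}

The second is the Calder\'on--Zygmund weak type inequality for the Beurling transform
$\mathcal Bu(z)=-\pi^{-1}\,\mathrm{p.v.}\iint u(w)(z-w)^{-2}\,dA(w)$, where $dA$ is area measure.

\begin{lemma}[{\cite[Chapter II]{St}}]\label{L:CZ}
For $u\in L^1(\mathbf C)$ and $P>0$, the set where $|\mathcal Bu|>P$ has area at most $C\|u\|_1/P$, with an absolute constant $C$.
\end{lemma}

A zero at $a$ contributes $K(z-a)$ to the expression in \eqref{E:def}, where
\[
 K(w)=\log\Big(1+\frac1w\Big)-\frac1w\qquad(w\ne0,-1)
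\]
with the principal value of the logarithm. Integration by parts shows that
\begin{equation}\label{E:K-int}
 K(w)=-\int_0^1\frac{1-t}{(w+t)^2}\,dt\qquad(w\notin[-1,0]).
\end{equation}
From this and from the definition we get
\begin{align}
 &|K(w)|\le\frac2{|w|^2},\qquad\Big|K(w)+\frac1{2w^2}\Big|\le\frac C{|w|^3}&&(|w|\ge2),\label{E:K-far}\\
 &\Big|K(w)+\frac1w\Big|\le C\big(|w|^{-1/2}+|w+1|^{-1/2}\big)&&(|w|\le2).\label{E:K-near}
\end{align}
In the next two lemmas $a_1,\dots,a_N$ are arbitrary points, $\delta_j=\pm1$,
\[
 S(z)=\sum_{j=1}^N\delta_jK(z-a_j),
\]
and the constants depend only on $d$. The point of the first lemma is that, unlike Lemma \ref{L:AE}, it is linear in $N$.

\begin{lemma}\label{L:content}
For each $q>0$ we have $|S(z)|\le C\Phi_d(q)$ outside a set $X$ with $\HH^d(X)\le CN/q$.
\end{lemma}

\begin{proof}
Let $\mu$ be the sum of the unit masses at the $2N$ points $a_j$ and $a_j-1$. Call $z$ \textit{regular} if $\mu\{w:|w-z|\le t\}\le qt^d$ for all $t>0$. Every other point is the centre of a closed disk, of radius $t\le(2N/q)^{1/d}$, whose mass exceeds $qt^d$. By Vitali's covering lemma there is a disjoint family of these disks whose fivefold enlargements cover all the irregular points. So the irregular points form a set of content at most $2\cdot5^dN/q$.

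Let $z$ be regular. Integration by parts gives, with constants depending also on $s$,
\begin{equation}\label{E:pot}
 \int_{|w-z|\ge t}\frac{d\mu(w)}{|w-z|^s}\le Cqt^{d-s}\quad(s>d),\qquad
 \int_{|w-z|\le3}\frac{d\mu(w)}{|w-z|^s}\le Cq\quad(0<s<d).
\end{equation}
Moreover $|z-a_j|\ge q^{-1/d}$ for all $j$. If $d<2$ and $q\le2^{-d}$, then \eqref{E:K-far} and \eqref{E:pot}, with $s=2$ and $t=q^{-1/d}$, give $|S(z)|\le Cq^{2/d}$, as required.

In all other cases $q\le C\Phi_d(q)$. Write
\[
 S_1(z)=\sum_{|z-a_j|\le2}\frac{\delta_j}{z-a_j},\qquad S_2(z)=\sum_{|z-a_j|>2}\frac{\delta_j}{(z-a_j)^2}.
\]
By \eqref{E:K-far}, \eqref{E:K-near} and \eqref{E:pot}, at regular points we have
\[
 S=-S_1-\tfrac12S_2+O(q).
\]
Also $S_1=O(q)$ there if $d>1$, and $S_2=O(q)$ if $d<2$. It remains to estimate $S_2$ for $d=2$ and $S_1$ for $d=1$.

Let $d=2$. The Beurling transform of the indicator function of $D(a,2)$ vanishes inside this disk and equals $-4(z-a)^{-2}$ outside its closure. Hence $S_2=-\frac14\mathcal Bu$ almost everywhere, where $u=\sum\delta_j\mathbf 1_{D(a_j,2)}$ and $\|u\|_1\le4\pi N$. By Lemma \ref{L:CZ}, $|S_2|\le q$ outside a set of area at most $CN/q$. This suffices, since $\HH^2$ is comparable to outer area.

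Let $d=1$. Divide the plane into unit squares $Q$ with centres $w_Q$. Let $J_Q=\{j:|a_j-w_Q|\le3\}$ and $N_Q=\#J_Q$, so that $\sum_QN_Q\le49N$. Suppose that $Q$ contains a regular point $z$. Then $J_Q$ contains every $j$ with $|z-a_j|\le2$, and $|z-a_j|\le4$ for all $j\in J_Q$. Therefore
\[
 N_Q\le4q,\qquad\Big|S_1(z)-\sum_{j\in J_Q}\frac{\delta_j}{z-a_j}\Big|\le2q .
\]
Apply Lemma \ref{L:AE}, with $P=q\sqrt{1+\log^+(4q)}$, separately to the indices in $J_Q$ with $\delta_j=1$ and to those with $\delta_j=-1$. The sum over $J_Q$ then has modulus at most $2P\le C\Phi_1(q)$ outside a set of content at most $CN_Q/q$. Summing over the squares that contain regular points finishes the proof.
\end{proof}

\begin{lemma}\label{L:global}
Let $x\ge N\ge1$. Then $|S(z)|\le C\Phi_d(x/r^d)$ for $r\ge4$, outside a set $X$ with $\lm_d(X)\le CN/x$.
\end{lemma}

\begin{proof}
For $k\ge2$, apply Lemma \ref{L:content}, with $q=x2^{-kd}$, to the $N_k$ points $a_j$ that lie in $A_{k-1}\cup A_k\cup A_{k+1}$. Let $X_k$ be the part of the exceptional set in $A_k$. Then $2^{-kd}\HH^d(X_k)\le CN_k/x$, and $\sum N_k\le3N$. The other points $a_j$ are at distance at least $2^{k-1}$ from $A_k$. By \eqref{E:K-far} and \eqref{E:Phi-prop}, they contribute at most $CN/r^2\le C\Phi_d(x/r^d)$ to $S(z)$ for $z\in A_k$. So $X=\bigcup X_k$ has the required properties.
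\end{proof}

We prove Theorem \ref{T:main} in a more precise form, which will be needed in \S\ref{S:universal}.

\begin{lemma}\label{L:key}
Under the hypotheses of Theorem \ref{T:main} there are a $d$-small set $X$ and a constant $C$ such that, for all $z\notin X$ and all $h>0$,
\begin{equation}\label{E:key}
 \RR_f(z)\le C\bigg(\Phi_d\Big(\frac{\psi(R)}{r^d}\Big)+\frac{n(R)}{h(1+h)}+\frac{R\,T(R,f)}{h(1+h)^2}\bigg),\qquad R=r+1+h .
\end{equation}
\end{lemma}

\begin{proof}
We include a large disk in $X$, so $r$ may be assumed large. Put $\delta_j=1$ if $z_j$ is a zero and $\delta_j=-1$ if it is a pole, and write $n=n(R)$. By the Poisson--Jensen formula, $f(w)=e^{H(w)}\prod_{j\le n}(w-z_j)^{\delta_j}$ in $|w|<R$, where
\[
 H(w)=\frac1{2\pi}\int_0^{2\pi}\log|f(Re^{i\theta})|\frac{Re^{i\theta}+w}{Re^{i\theta}-w}\,d\theta-\sum_{j\le n}\delta_j\log(R^2-\bar z_jw)+\text{const}.
\]
Since $m(R,f)+m(R,1/f)\le3T(R,f)$, differentiating twice gives
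\[
 |H''(w)|\le\frac{12R\,T(R,f)}{(R-|w|)^3}+\frac n{(R-|w|)^2}.
\]
We have $H(z+1)-H(z)-H'(z)=\int_0^1(1-t)H''(z+t)\,dt$ and $R-|z+t|\ge h+1-t$. Also
\begin{equation}\label{E:h}
 \int_0^1\frac{s\,ds}{(h+s)^3}=\frac1{2h(1+h)^2},\qquad\int_0^1\frac{s\,ds}{(h+s)^2}\le\frac1{h(1+h)}.
\end{equation}
It follows that
\begin{equation}\label{E:PJ}
 \RR_f(z)\le\Big|\sum_{j\le n}\delta_jK(z-z_j)\Big|+\frac n{h(1+h)}+\frac{6R\,T(R,f)}{h(1+h)^2}.
\end{equation}
If there are only finitely many $z_j$, the sum is $O(r^{-2})$, and \eqref{E:key} follows from \eqref{E:Phi-prop}.

Otherwise put $x_k=\psi(|z_{2^k}|)$. By \eqref{E:series} and Cauchy's condensation test, $\sum2^k/x_k<\infty$. In particular $x_k\ge2^{k+1}$ for large $k$. For such $k$, apply Lemma \ref{L:global} to $z_1,\dots,z_{2^{k+1}}$ with $x=x_k$. The union of the exceptional sets is $d$-small, and we include it in $X$.

Given $z\notin X$ and $h>0$, choose $k$ with $2^k\le n<2^{k+1}$. Then $x_k\le\psi(R)$, so
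\[
 \Big|\sum_{j\le2^{k+1}}\delta_jK(z-z_j)\Big|\le C\Phi_d\big(\psi(R)/r^d\big).
\]
At most $n$ terms of this sum have $j>n$. For each of them $|z_j|>R$, so that $|K(z-z_j)|\le1/(h(1+h))$ by \eqref{E:K-int} and \eqref{E:h}. Together with \eqref{E:PJ}, this proves \eqref{E:key}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\begin{proof}
Take $R=\alpha r$ in Lemma \ref{L:key}, so that $h\ge(\alpha-1)r/2$ for large $r$. The last term of \eqref{E:key} is then $O(T(\alpha r,f)/r^2)$. Since $n(R)/\psi(R)\le\sum_j1/\psi(|z_j|)$, the middle term is $O(\psi(R)/r^2)$. By \eqref{E:Phi-prop} it is absorbed by the first term.
\end{proof}

\section{Proof of Theorem \ref{T:converse}}\label{S:lower}

\subsection{Preliminary results}

We build the examples from small clusters of zeros. The first lemma is a version of the extremal configuration of \cite{AE}. We include a proof because the exact positions of the points will matter.

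\begin{lemma}\label{L:Cantor}
There is an absolute constant $c>0$ with the following property. For each integer $\kappa\ge1$ and $m=4^\kappa$ there are points $b_0,\dots,b_{m-1}\in D(0,2)$ with $\Re b_j=j/m$ such that
\begin{equation}\label{E:Cantor}
 |\Sigma_j|\ge cm\sqrt\kappa,\qquad\text{where }\ \Sigma_j=\sum_{l\ne j}\frac1{b_j-b_l},
\end{equation}
for at least $cm$ indices $j$.
\end{lemma}

\begin{proof}
The set $V=\{0,\,1+2i,\,2-i,\,3+i\}$ consists of the vertices of a square of side $\sqrt5$. For $v\in V^\kappa$ put $b(v)=\sum_{k=1}^\kappa4^{-k}v_k$. These points lie in $D(0,2)$, and their real parts run through the numbers $j/m$, $0\le j<m$. Choose $v$ uniformly at random, and let
\[
 U(v)=\frac1m\sum_{v'\ne v}\frac1{b(v)-b(v')}.
\]
By antisymmetry, $\mathbf EU=0$.

We first bound the fourth moment. Grouping the $v'$ by the first place $k$ at which they differ from $v$, we get $U=\sum_kU_k$, where
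\[
 U_k(v)=4^{k-\kappa}\sum_{v_k'\ne v_k}\ \sum_{v'_{k+1},\dots,v'_\kappa}\Big(v_k-v_k'+\sum_{l>k}4^{k-l}(v_l-v_l')\Big)^{-1}.
\]
Each bracket has modulus at least $\sqrt5-\sqrt{10}/3>1$. Thus $|U_k|\le3$. A change in $v_l$ leaves $U_k$ unaltered if $l<k$, and alters it by at most $3\sqrt{10}\,4^{k-l}$ if $l>k$. So a change in one coordinate alters $U$ by at most $6+\sqrt{10}<10$. The bounded differences inequality \cite{Mc} now gives $\mathbf P(|\Re U|\ge t)\le2e^{-t^2/(50\kappa)}$, and likewise for the imaginary part. Hence $\mathbf E|U|^4\le C\kappa^2$.

For the second moment we use Melnikov's identity \cite{Me}. If $w_1,w_2,w_3$ are distinct points with circumradius $\varrho\le\infty$, then
\[
 \sum_\tau\frac1{(w_{\tau(1)}-w_{\tau(2)})\overline{(w_{\tau(1)}-w_{\tau(3)})}}=\varrho^{-2},
\]
where $\tau$ runs over the six permutations. Expanding the square, we see that $m^3\mathbf E|U|^2$ is at least the sum of $\varrho^{-2}$ over all unordered triples of distinct points $b(v)$. Consider the $4^{k-1}4^{3(\kappa-k)}$ triples whose first $k-1$ coordinates agree and whose $k$th coordinates are $0$, $1+2i$ and $2-i$. Each is similar, with ratio $\sqrt5\,4^{-k}$, to a triangle with one vertex in each of
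\[
 [0,\tfrac13]^2,\qquad[1,\tfrac43]\times[0,\tfrac13],\qquad[0,\tfrac13]\times[1,\tfrac43].
\]
Such a triangle has area at least $1/6$ and sides at most $2$, so its circumradius is at most $12$. Each $k$ therefore contributes at least $cm^3$, and $\mathbf E|U|^2\ge c\kappa$.

By the Paley--Zygmund inequality, $|U|^2\ge\frac12\mathbf E|U|^2$ with probability at least $(\mathbf E|U|^2)^2/(4\mathbf E|U|^4)\ge c$. This is the assertion.
\end{proof}

\begin{lemma}\label{L:cluster}
Let $1\le d\le2$ and $p\in\mathbf N$. There are constants $c,C>0$, depending only on $d$ and $p$, for which the following holds. Given $q>0$, put $\ell=\max\{1,q^{-1/d}\}$. There are a number $\theta=\theta(q)\in\{1,i\}$ and an integer $m=m(q)$, with
\[
 q\ell^d\le m\le4q\ell^d,\qquad m=1\ \text{ if }q\le1,
\]
that have this property. Let $|\zeta|\ge C\ell$, and let $\zeta=\theta|\zeta|$ if $d=1$. Then there are $m$ points $a_j\in D(\zeta,\ell)$ and a set $Y\subset D(\zeta,6\ell)$ such that
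\begin{equation}\label{E:cluster}
 g(z)=\prod_j\big(1-(z/a_j)^p\big)\quad\text{satisfies}\quad\RR_g(z)\ge c\,\Phi_d(q)\quad(z\in Y).
\end{equation}
If $d>1$, then $Y=D(\zeta+5\ell,\ell)$. If $d=1$, then $Y$ is a finite union of radial segments, of total length at least $c\ell$, on which $z\mapsto|z|$ is one-to-one.
\end{lemma}

We call $(g,Y)$ a \textit{cluster} with centre $\zeta$ and parameter $q$.

\begin{proof}
The zeros of $g$ other than the $a_j$ are at distance at least $c|\zeta|$ from $D(\zeta,6\ell)$. By \eqref{E:K-far} they contribute $O(m/|\zeta|^2)$ to $\RR_g$. Since $m/\ell^2\le4\Phi_d(q)$, this is negligible when $|\zeta|/\ell$ is large. The real part in \eqref{E:def} does not depend on $k$, so it suffices to arrange that
\begin{equation}\label{E:real}
 \Big|\Re\sum_jK(z-a_j)\Big|\ge c\,\Phi_d(q)\qquad(z\in Y).
\end{equation}
Let $q_0>1$ be a large absolute constant, to be fixed below.

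Suppose first that $d>1$ or $q\le q_0$. Take $\theta=1$, $m=\lceil q\rceil$, and $a_j=\zeta$ for all $j$. If $w\in D(5\ell,\ell)$ and $0\le t\le1$, then $|\arg(w+t)|<\pi/6$ and $|w+t|\le7\ell$. So \eqref{E:K-int} gives $-\Re K(w)\ge1/(196\ell^2)$. As $m/\ell^2\ge\min\{q,q^{2/d}\}\ge c\Phi_d(q)$, we obtain \eqref{E:real} on $D(\zeta+5\ell,\ell)$. If $d=1$, we take for $Y$ the real diameter of this disk.

Now let $d=1$ and $q>q_0$, so that $\ell=1$. Choose $m=4^\kappa$ with $q\le m<4q$, and take the points $b_j$ of Lemma \ref{L:Cantor}. We can choose $\theta\in\{1,i\}$ so that $|\Re(\Sigma_j/\theta)|\ge|\Sigma_j|/2$ for at least half of the indices that satisfy \eqref{E:Cantor}. Call these indices good. Put
\[
 \rho=|\zeta|,\qquad F(w)=\zeta\exp\big(w/(10\rho)\big),\qquad a_j=F(b_j).
\]
Let $Y$ consist of the points $z=F(w)$ with $w=b_j+t$, where $j$ is good and $1/(3m)<t<2/(3m)$. Since $\Re b_j=j/m$, the set $Y$ has the stated geometric properties when $\rho$ is large.

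For these $w$ and all $l$ we have $|w-b_l|\ge|\Re(w-b_l)|\ge(1+|j-l|)/(6m)$. Hence
\[
 \sum_l\frac1{w-b_l}-\Sigma_j=\frac1t-\sum_{l\ne j}\frac t{(w-b_l)(b_j-b_l)}=O(m).
\]
Using $1/(1-e^{-u})=1/u+O(1)$ with $u=(w-b_l)/(10\rho)$, we obtain
\[
 \sum_l\frac1{z-a_l}=\frac{10\rho}z\sum_l\frac1{w-b_l}+O\Big(\frac m\rho\Big)=\frac{10}\theta\big(1+O(1/\rho)\big)\Sigma_j+O(m).
\]
When $\rho$ exceeds an absolute constant, the real part of this has modulus at least $cm\sqrt\kappa-Cm$. For such $\rho$ we also have $(1+|j-l|)/(120m)\le|z-a_l|\le1/2$, and so
\[
 \sum_l\bigg|\log\Big|1+\frac1{z-a_l}\Big|\bigg|\le m\log2+\sum_l\log\frac{120m}{1+|j-l|}=O(m).
\]
The left side of \eqref{E:real} is therefore at least $cm\sqrt\kappa-Cm$, with absolute constants. This gives \eqref{E:real} if $q_0$ is large enough.
\end{proof}

Different clusters might cancel each other. A random choice of factors prevents this.

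\begin{lemma}\label{L:select}
Let $f_1,f_2,\dots$ be non-zero rational functions such that, on each compact set, some tail of $\sum_\gamma\sup|f_\gamma-1|$ converges. Let $Y_\gamma$ be disjoint Borel sets, and let $\nu$ be a Borel measure without atoms such that $\nu(Y_\gamma)<\infty$ and $\sum\nu(Y_\gamma)=\infty$. Then there is a subproduct $f=\prod_{\gamma\in\Gamma}f_\gamma$ for which the set
\[
 Z=\bigcup_{\gamma\ge1}\big\{z\in Y_\gamma:\RR_f(z)\ge\tfrac12\RR_{f_\gamma}(z)\big\}
\]
has $\nu(Z)=\infty$.
\end{lemma}

\begin{proof}
Put each $\gamma$ into $\Gamma$ independently with probability $1/2$. For $z$ outside a fixed countable set, $\RR_f(z)$ is jointly continuous in $(\Gamma,z)$, so Fubini's theorem applies. If two subproducts $f$ and $\tilde f$ differ only by the factor $f_\gamma$, then $\RR_{f_\gamma}\le\RR_f+\RR_{\tilde f}$ by \eqref{E:subadd}. Hence each point of $Y_\gamma$ belongs to $Z$ with probability at least $1/2$.

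Let $M_k=\sum_{\gamma\le k}\nu(Y_\gamma)$. The random variable $\sum_{\gamma\le k}\nu(Z\cap Y_\gamma)$ is at most $M_k$ and has mean at least $M_k/2$. It is thus at least $M_k/4$ with probability at least $1/3$. With probability at least $1/3$ this happens for infinitely many $k$, and then $\nu(Z)=\infty$.
\end{proof}

Finally, let $g=\prod_a(1-(z/a)^p)$, where all $|a|\ge1$, and let $n_g(t)$ count the zeros of $g$. Integration by parts gives
\begin{equation}\label{E:product}
 \log M(r,g)\le\sum_a\log\Big(1+\frac{r^p}{|a|^p}\Big)=\int_1^\infty\frac{n_g(t)}t\,\frac{r^p}{r^p+t^p}\,dt .
\end{equation}
The product converges absolutely and locally uniformly when the integral is finite.

\subsection{Proof of Theorem \ref{T:converse}}

\begin{proof}
There is $s>0$ such that $\psi(t)\le C(t/r)^s\psi(r)$ for $t\ge r\ge1$. Fix any integer $p>s$.

We first thin out the sequence. By monotonicity, $\sum_j1/\psi(r_{pj})=\infty$. Go through $r_p,r_{2p},\dots$ in order, and keep a term $t$ if at most $\psi(t)-1$ terms have been kept before it. The counting function $n^*$ of the kept terms satisfies
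\begin{equation}\label{E:thin}
 n^*(r)\le\psi(r),\qquad p\,n^*(r)\le\#\{j:r_j\le r\}.
\end{equation}
The sum of $1/\psi$ over the kept terms still diverges. Indeed, convergence would give $n^*(r)=o(\psi(r))$, and then only finitely many terms would have been rejected.

Let $N_k$ be the number of kept terms in $[2^{k-1},2^k)$, and let $\psi_k=\psi(2^k)$. Then $N_k\le\psi_k$ and $\sum N_k/\psi_k=\infty$. Choose $L_k\ge1$ with $L_k\to\infty$ and $\sum N_k/(L_k\psi_k)=\infty$. Put $q_k=L_k\psi_k2^{-kd}$, let $\ell_k$ and $m_k$ correspond to $q_k$ in Lemma \ref{L:cluster}, and put $J_k=\lfloor N_k/m_k\rfloor$. We claim that
\begin{equation}\label{E:J}
 J_k(\ell_k2^{-k})^d\le1/L_k,\qquad\sum_kJ_k(\ell_k2^{-k})^d=\infty .
\end{equation}
The first relation follows from $m_k\ge q_k\ell_k^d$. If $J_k\ge1$, then $J_k\ge N_k/(2m_k)$, so $J_k(\ell_k2^{-k})^d\ge N_k/(8L_k\psi_k)$. If $J_k=0<N_k$, then $m_k>1$, so $q_k>1$ and $N_k<4q_k$. This says that $N_k/(L_k\psi_k)<4\cdot2^{-kd}$, so these $k$ do not affect the divergence. This proves \eqref{E:J}.

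For each large $k$ with $J_k\ge1$ we place $J_k$ clusters with parameter $q_k$ in $A_k$, and we define a measure $\nu$ on the union of their sets $Y$.

If $d=1$, choose centres of moduli $\frac32\,2^k+20j\ell_k$, $1\le j\le J_k$. By \eqref{E:J}, Lemma \ref{L:cluster} applies and the disks $D(\zeta,6\ell_k)$ lie in $A_k$. No circle about the origin meets two of them. Let $\nu$ be $|dz|/|z|$ on the segments. For a Borel subset $Z$ of the union of all the segments, $\nu(Z)$ is the logarithmic measure of $\{|z|:z\in Z\}$.

If $d>1$, choose the centres among the nodes of a square array with $\lceil\sqrt{J_k}\,\rceil$ nodes per side, mesh $2^k/(10\sqrt{J_k})$, and a corner at $\frac32\,2^k$. By \eqref{E:J}, $J_k(\ell_k2^{-k})^2\le1/L_k$. So again Lemma \ref{L:cluster} applies, and the disks $D(\zeta,6\ell_k)$ are disjoint and lie in $A_k$. Let $\nu$ be $2^{-kd}\ell_k^{d-2}$ times area measure on the disks $Y$. Then
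\[
 \nu\big(A_k\cap D(w,t)\big)\le C(t2^{-k})^d\qquad(w\in\mathbf C,\ t>0).
\]
This is clear for $t\le\ell_k$. For $t>\ell_k$ it follows from \eqref{E:J}, because the number of disks $Y\subset A_k$ that meet $D(w,t)$ is at most
\[
 C\big(1+J_k\min\{1,(t2^{-k})^2\}\big)\le C\big(1+J_k(t2^{-k})^d\big).
\]
Consequently $\nu(Z)\le C\lm_d(Z)$ for every Borel set $Z$.

In both cases, list the clusters as $(g_\gamma,Y_\gamma)$. By \eqref{E:J}, $\sum\nu(Y_\gamma)=\infty$. Every subproduct of $\prod g_\gamma$ has at most $p\,n^*(r)$ zeros in $|z|\le r$. By \eqref{E:product}, \eqref{E:thin} and the choice of $p$, it is an entire function satisfying \eqref{E:growth}. Lemma \ref{L:select} provides a subproduct $f$ and a set $Z$ with $\nu(Z)=\infty$ such that
\[
 \RR_f(z)\ge c\,\Phi_d(q_k)\ge cL_k\Phi_d\big(\psi(r)/r^d\big)\qquad(z\in Z\cap A_k),
\]
by \eqref{E:cluster} and \eqref{E:Phi-prop}. The set $Z$ remains unbounded after the removal of any $d$-small set. If $d=1$, it also remains unbounded after the removal of any family of circles whose radii have finite logarithmic measure. Since $L_k\to\infty$, the theorem follows.
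\end{proof}

\subsection{Proof of Corollary \ref{C:type}}

\begin{proof}
Let $\psi(r)=\max\{1,r\}^\sigma\phi(r)$. If $T(r,f)=O(r^\sigma)$, then $n(r)=O(r^\sigma)$, so $\sum_j1/\psi(|z_j|)\le C\sum_k1/\phi(2^k)$. This is finite under (i), and then (ii) follows from Theorem \ref{T:main} and \eqref{E:Phi-prop}. If (i) fails, apply Theorem \ref{T:converse} with $r_j=j^{1/\sigma}$, taking $p>\sigma$ in its proof. The resulting function has $n(r)\le r^\sigma$, and hence $T(r,f)=O(r^\sigma)$ by \eqref{E:product}.
\end{proof}

\section{Estimates for Functions of Arbitrary Growth}\label{S:universal}

\subsection{Main Results}

For rapidly growing functions the dilation $\alpha r$ in \eqref{E:main} is wasteful. The next theorem removes it.

\begin{theorem}\label{T:universal}
Let $\omega:[0,\infty)\to[1,\infty)$ be non-decreasing. The estimate
\begin{equation}\label{E:universal}
 \RR_f(z)=O\bigg(\Phi_1\Big(\frac{T\,\omega(T)^2}r\Big)\bigg),\qquad T=T(r+|\eta|,f),
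\end{equation}
holds outside a set of $r$ of finite logarithmic measure for every non-constant meromorphic function $f$ if and only if
\begin{equation}\label{E:omega}
 \int_1^\infty\frac{dt}{t\,\omega(t)}<\infty .
\end{equation}
If the integral diverges, then \eqref{E:universal} fails for a meromorphic function of any prescribed order $\sigma\in(1,\infty)$. Moreover, \eqref{E:fivehalves} holds for every non-constant $f$ and every $\varepsilon>0$, but not in general for $\varepsilon=0$.
\end{theorem}

\begin{example}
The radius $r+|\eta|$ cannot be replaced by $r+s$ with $s<|\eta|$. Let $\eta=1$ and $f(z)=\exp\exp\exp z$. On the positive axis $\RR_f(r)\sim\exp(e^{r+1})$, whereas $T(r+s,f)\le\exp(e^{r+s})$. So \eqref{E:fivehalves} would fail for all large $r$.
\end{example}

\subsection{Proof of Theorem \ref{T:universal}}

\begin{proof}
Replacing $\omega(t)$ by $\omega(t/2)$ or $\omega(2t)$ does not affect \eqref{E:omega}. So the additive constant in $T$ that arises from the reduction to $\eta=1$ is harmless.
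\smallskip

\textit{Sufficiency.} On replacing $\omega$ by $\min\{\omega(t),1+\sqrt t\}$, we may assume that $\omega(t)\le1+\sqrt t$. Put
\[
 \psi(t)=\max\big\{1,\ n(t)\,\omega\big(\sqrt{n(t)}\big)\big\}.
\]
Then $\psi(|z_j|)\ge j\,\omega(\sqrt j)$, so \eqref{E:series} holds and Lemma \ref{L:key} applies with $d=1$.

We choose $R$ by Borel's classical argument. For large $k$, take $\rho_k$ with $T(\rho_k,f)=2^k$. Discard those $r$ for which $\rho=r+1$ lies in one of the intervals $[\rho_{k+1}e^{-2/\omega(2^k)},\rho_{k+1}]$. By \eqref{E:omega}, they form a set of finite logarithmic measure. For any other large $r$, put $T=T(\rho,f)$ and $W=\omega(T)$. If $\rho_k\le\rho<\rho_{k+1}$, then $W\ge\omega(2^k)$ and $\rho e^{2/W}<\rho_{k+1}$. Hence $T(\rho e^{2/W},f)\le2T$.

Take $R=\rho e^{1/W}$. Then $h=R-\rho\ge\rho/W$, $R/h\le eW$, and
\[
 n(R)\le W\big(N(Re^{1/W},f)+N(Re^{1/W},1/f)\big)\le5TW\le T^2 .
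\]
Thus $\psi(R)\le5TW^2$. With $q=TW^2/r$, the first term of \eqref{E:key} is $O(\Phi_1(q))$. The other two terms are $O\big(TW/(h(1+h))\big)$. Since $1/h\le TW/h\le q$, we have
\[
 \frac{TW}{h(1+h)}\le\min\{q,q^2\}\le\Phi_1(q).
\]
This proves \eqref{E:universal}. The choice $\omega(t)=\log^{1+\varepsilon/2}(e+t)$ gives \eqref{E:fivehalves}, because $\Phi_1(q)\le q\sqrt{1+\log^+q}$.
\smallskip

\textit{Necessity.} Suppose that the integral diverges. Fix $\sigma>1$ and an integer $p>\sigma$. We shall put the zeros and poles in runs of thin adjacent annuli, so that $n(r)$ stays far ahead of $T(r,f)$.

Let $\omega_k=\omega(4^k)$, $L_k=1+\sum_{l\le k}1/\omega_l$ and $W_k=L_k\omega_k$. Then $L_k$ and $W_k$ increase to infinity, and $\sum1/W_k=\infty$ by the Abel--Dini theorem. For $u\in\mathbf N$ let
\[
 B_u=\{k:u^2\le k<(u+1)^2,\ W_k\le k^2\}.
\]
The indices with $W_k>k^2$ contribute a finite amount to $\sum1/W_k$. So this series diverges either over the blocks $B_u$ with $u$ even or over those with $u$ odd. From now on we use only the blocks with large $u$ of that parity. For $k\in B_u$ put
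\[
 t_k=2^{u^2/\sigma}\exp\Big(\sum_{l\in B_u,\ l<k}\frac1{W_l}\Big),\qquad I_k=[t_k,\,t_ke^{1/W_k}),\qquad q_k=\frac{2^kW_k^2}{t_k}.
\]
The intervals $I_k$ of one block are adjacent, and their total logarithmic measure is at most $(2u+1)/W_{u^2}=o(u)$. Hence all the $I_k$ are disjoint, and
\begin{equation}\label{E:tk}
 \log_2t_k=k/\sigma+O(\sqrt k),\qquad\log_2q_k=(1-1/\sigma)k+O(\sqrt k).
\end{equation}

For each $k$, take clusters with $d=1$, parameter $q_k$, and centres of moduli $t_k+20j$, $1\le j\le t_k/(40W_k)$. Here $\ell=1$. Together these clusters have at most $p2^kW_k$ zeros, all with moduli in $I_k$. On their sets $Y$, both $r$ and $r+1$ lie in $I_k$, and the values of $r$ fill a set of logarithmic measure at least $c/W_k$. List all the clusters as $(g_\gamma,Y_\gamma)$, and let $\nu=|dz|/|z|$ on $\bigcup Y_\gamma$. Then $\sum\nu(Y_\gamma)=\infty$.

Let $g$ be any subproduct of $\prod g_\gamma$. By \eqref{E:tk}, $n_g(t)=O(t^{\sigma+\varepsilon})$ for each $\varepsilon>0$. So $g$ is entire of order at most $\sigma$, by \eqref{E:product}. Let $t\in I_k$, where $k\in B_u$. A zero with modulus in $I_l$, where $l\in B_u$ and $l\le k$, contributes at most $(k-l+1)/W_l$ to $N(t,1/g)$. The indices of the earlier blocks are less than $(u-1)^2$. Therefore
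\begin{equation}\label{E:N}
 N(t,1/g)\le p\sum_{l\le k}2^l(k-l+1)+p\log t\sum_{l<(u-1)^2}2^ll^2=O(2^k).
\end{equation}

Now put $f_\gamma(z)=g_\gamma(z+10)/g_\gamma(z)$. If $z\in Y_\gamma$ and $r\in I_k$, then $z+10$ is at distance at least $3$ from the zeros of $g_\gamma$. Thus $\RR_{g_\gamma}(z+10)=O(q_k)$ by \eqref{E:K-far}. Since $q_k=o(\Phi_1(q_k))$, it follows from \eqref{E:subadd} and \eqref{E:cluster} that $\RR_{f_\gamma}(z)\ge c\Phi_1(q_k)$. Lemma \ref{L:select} gives a subproduct $g$ such that $f(z)=g(z+10)/g(z)$ satisfies
\begin{equation}\label{E:bad}
 \RR_f(z)\ge c\,\Phi_1(q_k)\qquad(z\in Z,\ r\in I_k),
\end{equation}
where $Z\subset\bigcup Y_\gamma$ and $\{|z|:z\in Z\}$ has infinite logarithmic measure.

By \cite[Corollary 2.5]{CF1}, a meromorphic function $g$ of order at most $\sigma$ satisfies $m\big(r,g(z+10)/g(z)\big)=O(r^{\sigma-1+\varepsilon})$ for each $\varepsilon>0$, with no exceptional set. So at the points in \eqref{E:bad} we have, by \eqref{E:tk} and \eqref{E:N},
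\[
 T=T(r+1,f)\le N(r+1,1/g)+O(r^{\sigma-1/2})=O(2^k).
\]
For large $k$ this gives $\omega(T)\le\omega_k$, and so $T\omega(T)^2/r\le Cq_k/L_k^2$. By \eqref{E:Phi-prop} and \eqref{E:bad},
\[
 \RR_f(z)\ge cL_k^2\,\Phi_1\big(T\omega(T)^2/r\big).
\]
Hence \eqref{E:universal} fails. The order of $f$ is at most $\sigma$. It cannot be smaller, by \eqref{E:beta-d}, since $\RR_f(z)\ge r^{\sigma-1-o(1)}$ on $Z$.

Finally, take $\omega(t)=\log(e+t)$. By \eqref{E:tk}, the right side of \eqref{E:bad} is then at least $cL_k^22^kk^{5/2}/r$, which is at least $cL_k^2T(\log T)^{5/2}/r$. So \eqref{E:fivehalves} fails for $\varepsilon=0$.
\end{proof}

\section{Difference Wiman--Valiron type Estimates}\label{S:WV}

Let $f$ be a transcendental entire function. Then $\log M(r,f)$ is a convex function of $\log r$, and we denote its right derivative with respect to $\log r$ by $a(r)$. This quantity takes the place of the central index in Macintyre's form of Wiman--Valiron theory \cite{Ma,BRS}. It increases to infinity, and $a(r)=O(r^{\sigma+\varepsilon})$ if $f$ has order $\sigma$.

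\begin{theorem}\label{T:WV}
Let $f$ be a transcendental entire function of finite order $\sigma$. There is a set $E$ of finite logarithmic measure such that, if $r\notin E$ is large and $|f(z)|=M(r,f)$, then $f'(z)/f(z)=a(r)/z$ and
\begin{equation}\label{E:WV}
 \frac{f(z+\eta)}{f(z)}=\exp\bigg\{\eta\,\frac{a(r)}z\Big(1+O\Big(\frac{\log^3r}r\Big)\Big)\bigg\}.
\end{equation}
In particular, $\RR_f(z)=O(r^{\sigma-2+\varepsilon})$ at these points.
\end{theorem}

The difference Wiman--Valiron estimates of \cite{CF2,CF3} require $\sigma<1$. For $\sigma<2$ the point $z+\eta$ lies in the Wiman--Valiron disk about $z$, and \eqref{E:WV} is a quantitative form of Macintyre's theorem. For larger orders $z+\eta$ may lie outside that disk (see \cite{Be} for its size), and zeros of $f$ have to be taken into account.

\begin{proof}
Let $\eta=1$, $b(x)=a(e^x)$ and $b_k=\min\{b,2^{k+2}\}$. The function $b_k$ is non-decreasing, with total variation at most $2^{k+2}$. By the Hardy--Littlewood maximal inequality, the set of $x$ such that $|b_k(x+s)-b_k(x)|>2^kk^2|s|$ for some real $s$ has measure $O(k^{-2})$. Put $r$ into $E$ if $\log r$ lies in one of these sets. Also put $r$ into $E$ if $\big|r-|z_j-1|\big|<j^{-2}$ for some $j$. Then $E$ has finite logarithmic measure.

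Let $r=e^x\notin E$ be large, and write $a=a(r)$. Define $k$ by $2^k\le a<2^{k+1}$, and put $A=2^kk^2$. Then $k=O(\log r)$ and $A=O(a\log^2r)$. For $|s|\le k^{-2}$ we have $b_k(x+s)<2^{k+2}$, so $b_k(x+s)=b(x+s)$ and $|b(x+s)-a|\le A|s|$. Integration gives
\[
 \log M(re^s,f)\le\log M(r,f)+as+As^2\qquad(|s|\le k^{-2}).
\]
The entire function $G(\tau)=e^{-a\tau}f(ze^\tau)/f(z)$ therefore satisfies
\[
 G(0)=1,\qquad|G(\tau)|\le e^{A|\tau|^2}\quad(|\tau|\le k^{-2}).
\]
This forces $G'(0)=0$, that is, $zf'(z)/f(z)=a$. Let $\tau_0=\log(1+1/z)$. Then $|\tau_0|\le2/r$, $a\tau_0=a/z+O(a/r^2)$, and $f(z+1)/f(z)=e^{a\tau_0}G(\tau_0)$. It remains to show that the principal logarithm satisfies
\begin{equation}\label{E:G}
 \log G(\tau_0)=O(Ar^{-2}\log r).
\end{equation}

Suppose that $A\le r^2/100$. The function $G-1$ vanishes to order at least two at the origin, and has modulus at most $4$ for $|\tau|\le A^{-1/2}\le k^{-2}$. By Schwarz's lemma, $|G(\tau_0)-1|\le16A/r^2<1/2$, and \eqref{E:G} follows.

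Suppose that $A>r^2/100$, and put $\Lambda=64A/r^2>1/2$. Then $\log|G|\le\Lambda$ for $|\tau|\le8/r$. By Jensen's formula, $G$ has at most $2\Lambda$ zeros in $|\tau|\le4/r$, and the mean of $\big|\log|G|\big|$ over $|\tau|=4/r$ is at most $2\Lambda$. Each of these zeros $\tau'$ gives a zero $z_j=ze^{\tau'}$ of $f$ with $j\le n(2r)$. By the choice of $E$,
\[
 n(2r)^{-2}\le|z+1-z_j|\le2r|\tau_0-\tau'| .
\]
The Poisson--Jensen formula in $|\tau|<4/r$ now yields
\[
 \big|\log|G(\tau_0)|\big|\le6\Lambda+2\Lambda\log^+\big(16\,n(2r)^2\big)=O(\Lambda\log r).
\]
Since also $|\arg G(\tau_0)|\le\pi\le2\pi\Lambda$, we again obtain \eqref{E:G}.
\end{proof}

The relation $\Delta^kf/f\approx\eta^kf^{(k)}/f$ of \cite{BL,CF2} is confined to orders below one. The following substitute covers order one and extends to all orders below two.

\begin{corollary}
Let $f$ be a non-constant meromorphic function of order $\sigma<2$, let $k\in\mathbf N$, and let $0<\varepsilon<2-\sigma$. Then
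\[
 \frac{\Delta^kf(z)}{f(z)}=\big(e^{\eta f'(z)/f(z)}-1\big)^k+O\Big(r^{\sigma-2+\varepsilon}\big(1+|e^{\eta f'(z)/f(z)}|\big)^k\Big)
\]
outside a $2$-small set. If $f$ is transcendental and entire, the same holds at the points of maximum modulus, outside a set of $r$ of finite logarithmic measure.
\end{corollary}

\begin{proof}
Apply \eqref{E:area}, or Theorem \ref{T:WV}, with the steps $j\eta$, $1\le j\le k$. This gives $f(z+j\eta)/f(z)=e^{j\eta f'(z)/f(z)}\big(1+O(r^{\sigma-2+\varepsilon})\big)$. Now substitute into $\Delta^kf(z)=\sum_{j=0}^k(-1)^{k-j}\binom kjf(z+j\eta)$.
\end{proof}

The range $\sigma<2$ cannot be enlarged, since $f(z)=\exp(z^2/\eta^2)$ satisfies $f(z+\eta)/f(z)=e\cdot e^{\eta f'(z)/f(z)}$ everywhere.

\section{Concluding Remarks}\label{S:remarks}

The shape of $\Phi_1$ explains the special position of order one noted in \cite[\S8]{CF2}. Outside the exceptional set, $q=\psi(r)/r$ bounds the number of zeros and poles per unit length near $z$. If $q$ is small, none of them is within distance $|\eta|$ of $z$, the kernel $K$ acts like $w^{-2}$, and the remainder is of order $q^2$. If $q$ is large, those within distance $|\eta|$ act through the Cauchy kernel. There are only $O(q)$ of them, which is why the factor is $\sqrt{\log q}$ rather than $\sqrt{\log n(r)}$. In the setting of \eqref{E:three} these two factors are comparable for $\sigma>1$, but not for $\sigma=1$.

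For $\sigma<1$, the upper bound in \eqref{E:three} can also be obtained by optimizing the radii in Cartan's lemma in the proof in \cite{CF2}; the new part there is the necessity of the integral condition. For $\sigma\ge1$, that method gives only $O(r^{\sigma-1}\phi(r)\log r)$.

Our sharpness statements concern orders of magnitude and not constants. We do not claim that the factor $\log^3r$ in Theorem \ref{T:WV} is optimal.

\end{document}
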